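\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[On the Helmholtz--Lie problem]{On the Helmholtz--Lie problem for two-point invariants:\\ reduction and homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondegenerate analytic function $f(x,y)$ of two points of an $n$-manifold has at most $n(n+1)/2$ independent infinitesimal motions. The problem of finding all functions that attain this bound goes back to Helmholtz. Lie solved it for $n=3$. We solve it for every $n\ge4$, over $\R$ and over $\C$, assuming no symmetry, positivity or rank condition. Locally, up to changes of coordinates and of scale $f\mapsto h(f)$, the models are:

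\smallskip\noindent{\bf (i)} $\langle x-y,x-y\rangle$ on $\K^n$;

\smallskip\noindent{\bf (ii)} $\langle x,y\rangle$ on the quadric $\langle x,x\rangle=1$ in $\K^{n+1}$;

\smallskip\noindent{\bf (iii)} $\langle x,y\rangle$ on the cone $\langle x,x\rangle=0$ in $\K^{n+1}$;

\smallskip\noindent{\bf (iva)} a symplectic form $\omega(x,y)$ on $\K^n$, for $n$ even;

\smallskip\noindent{\bf (ivb)} $\omega(x,y)+z-z'$ on $\K^{n-1}\times\K$, for $n$ odd.

\smallskip\noindent
There are $4$ complex and $2n+3$ real models. The continuous families that exist in dimensions $2$ and $3$ have no higher analogue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Helmholtz \cite{He} proposed to found geometry on two hypotheses: two points have a distance, and figures move as freely as their mutual distances allow. The distance is an unknown function, not assumed to come from a quadratic form. Lie \cite[Ch.~20]{LE} turned this into a precise question: \emph{find all groups for which two points have exactly one invariant, and more points have no further invariant}. He answered it in dimension $3$; see \cite{Me} for a translation and commentary. The goal of this article is to answer it in every dimension $n\geq4$.

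The problem was raised again in distance geometry \cite{Bl} and in Kulakov's theory of physical structures. There one asks for all functions whose values on the pairs of $n+2$ points satisfy a relation, as squared Euclidean distances satisfy the Cayley--Menger relation. Mikhailichenko \cite{Mi2} showed that this amounts to having $n(n+1)/2$ motions. The solutions were classified by Mikhailichenko \cite{Mi1} for $n=2$ and by Lev \cite{Lev} for $n=3$. In higher dimensions, Kyrov and Mikhailichenko \cite{KM,Ky} found the solutions obtained from a pseudo-Euclidean distance by adding one coordinate. This literature leaves the general case $n\ge4$ open; see \cite{Mi3}.

Lie's student Kowalewski \cite{Ko} also studied the question just above dimension $3$. We could not consult his memoir, and our list may overlap with his for $n=4,5$. We know of no earlier classification valid for all $n$. The global theorems of Wang \cite{Wa} and Tits \cite{Ti} on two-point homogeneous spaces concern compact isotropy groups, which we do not assume.

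Let $\K=\R$ or $\C$, let $M$ be a connected $\K$-analytic manifold of dimension $n$, and let $f$ be analytic on a nonempty open set $\Omega\subset M\times M$.

\begin{definition}
The function $f$ is \emph{nondegenerate} if for every nonempty open product $U\times U'\subset\Omega$ there are $x\in U$ and $y_1,\dots,y_n\in U'$ such that the covectors $d_xf(x,y_i)$ are independent, and if the same holds with the two arguments exchanged. A \emph{motion} of $f$ is an analytic vector field $\xi$ on $M$ with $(\xi_x+\xi_y)f=0$. A \emph{geometry of maximal mobility} is a triple $(M,\g,f)$, where $f$ is nondegenerate and $\g$ is a transitive Lie algebra of motions of dimension $n(n+1)/2$.
\end{definition}

Transitivity is automatic on a dense open set (Lemma \ref{bound}).

Our problem is related to the classification of homogeneous degenerate para-CR structures by Merker and Nurowski \cite{MN}. They regard an equation $z=Q(\text{variables},\text{parameters})$ as a \emph{submanifold of solutions}, nondegenerate with respect to both sets of arguments, although its Levi form is degenerate. They reduce the structure group branch by branch, discard the contradictory branches, and determine the Maurer--Cartan equations that remain. For $n=2$, their models (iiia) and (iiib) are themselves solutions of Helmholtz's problem (Section \ref{link}).

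We regard $z=f(x,y)$ as a submanifold of solutions, and we work inside $\g^*$. The contact form of $\{f=\mathrm{const}\}$ can be read either on the variables or on the parameters. This forces the conormal spaces of the isotropy algebras to meet pairwise in lines. A theorem of Morin \cite{Mo1} on incident planes then yields three branches, one of which is contradictory. The other two give our first result.

\begin{theorem}\label{MC}
Let $(M,\g,f)$ be a geometry of maximal mobility with $n\ge4$. Then $\g$ can be identified with one of the following:
\begin{itemize}
\item[$(\Lambda)$] the skew matrices of size $n+1$, with a constant symmetric matrix $J$;
\item[$(S)$] the symmetric matrices of size $n$, with a constant skew matrix $J$,
\end{itemize}
in such a way that $[a,b]=aJb-bJa$. Equivalently, the Maurer--Cartan equations are
\[
d\theta+\theta\wedge J\theta=0 .
\]
The isotropy algebra of a point is $\{a: av=0\}$, for a vector $v\neq0$ such that $v$ and the image of $J$ together span the whole space.
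\end{theorem}

The branches are as follows.
\[
\begin{array}{c|c|c}
\text{branch}&\det J\ne0&\det J=0\\ \hline
(\Lambda)&\text{(ii) or (iii)}&\text{(i)}\\
(S)&\text{(iva)}&\text{(ivb)}\\
(C)&\multicolumn{2}{c}{\text{contradiction}}
\end{array}
\]
Below, $\langle\,,\rangle$ is a nondegenerate symmetric form, of any signature if $\K=\R$, and $\omega$ is a symplectic form.

\begin{theorem}\label{main}
For $n\ge4$, every geometry of maximal mobility is locally equivalent to one of the following models $(M_0,\g_0,f_0)$:
\[
\begin{array}{llll}
\textup{(i)}&\K^n,&\so(n)\ltimes\K^n,&\langle x-y,x-y\rangle;\\[2pt]
\textup{(ii)}&\{\langle x,x\rangle=1\}\subset\K^{n+1},&\so(n+1),&\langle x,y\rangle;\\[2pt]
\textup{(iii)}&\{\langle x,x\rangle=0\}\subset\K^{n+1}\setminus0,&\so(n+1),&\langle x,y\rangle;\\[2pt]
\textup{(iva)}&\K^n\setminus0,\ n\text{ even},&\spp(n),&\omega(x,y);\\[2pt]
\textup{(ivb)}&\K^{n-1}\times\K,\ n\text{ odd},&\spp(n-1)\ltimes\mathfrak{heis}_n,&\omega(x,y)+z-z'.
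\end{array}
\]
That is, there is an isomorphism $\g\cong\g_0$ which is induced, near every point of $M$, by a chart with values in $M_0$. In these charts $f=h(f_0)$ near a generic point of $\Omega$, with $h$ an invertible analytic germ of one variable. There are exactly $4$ equivalence classes over $\C$ and $2n+3$ over $\R$.
\end{theorem}

Section \ref{prelim} sets up the incidence structure, Section \ref{branches} finds the branches, and Section \ref{reduction} proves both theorems. Section \ref{forms} deduces the answers to Lie's question and to the question on relations among distances. Section \ref{link} shows that the hypothesis $n\ge4$ is necessary.

\section{Preliminaries}\label{prelim}

\subsection{The submanifold of solutions and the mobility bound}
Let $\g$ be a Lie algebra of motions of a nondegenerate $f$, and put $W=\g^*$. Let $\g_x$ be the isotropy algebra of $x$, and let $V_x\subset W$ be its annihilator. Thus $V_x$ is the image of $T_x^*M$ under the transpose of evaluation at $x$.

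On a level set of $f$ we have $d_xf=-d_yf$. Evaluating this form on motions defines
\begin{equation}\label{mu}
\mu(x,y)\in V_x\cap V_y,\qquad \mu(x,y)(\xi)=d_xf(\xi(x))=-d_yf(\xi(y)).
\end{equation}
Let $d_k$ be the maximal dimension of $V_{x_1}+\dots+V_{x_k}$, with $d_0=0$. It is the dimension of the generic orbit in $M^k$. By analyticity it is attained on a dense open set. The following count is classical.

\begin{lemma}\label{bound}
One has $\dim\g=d_n\le n(n+1)/2$. If equality holds, then $d_1=n$ and $d_2=2n-1$.
\end{lemma}

\begin{proof}
Choose a generic tuple $(x,y_1,\dots,y_n)$ in the open set where the $d_xf(x,y_i)$ are defined and independent. If $\xi\in\g$ vanishes at $y_1,\dots,y_k$, then by \eqref{mu} the vector $\xi(x)$ is killed by $k$ independent covectors. Hence $d_{k+1}-d_k\le n-k$. For $k=n$ the same argument applies at all points near $x$, so $\xi=0$. Thus $\dim\g=d_n\le n+(n-1)+\dots+1$, and equality forces $d_{k+1}-d_k=n-k$ for all $k\le n$.
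\end{proof}

\subsection{The models}\label{models}
In (i)--(iva), $\g_0$ acts in the usual way. In (ivb), with coordinates $(x,z)$, the algebra $\spp(n-1)$ acts on $x$, and $\mathfrak{heis}_n$ is spanned by
\[
\partial_z\quad\text{and}\quad c\cdot\partial_x+\omega(c,x)\,\partial_z\qquad(c\in\K^{n-1}).
\]
In all cases $\g_0$ is transitive, has dimension $n(n+1)/2$, and preserves $f_0$.

As $y$ runs over an open set, the covectors $d_xf_0(x,y)$ span $T^*_xM_0$. In (ii) and (iii) this holds because an open piece of the quadric spans $\K^{n+1}$, and in the other cases it is immediate. Since $f_0$ is symmetric or skew, it is nondegenerate. So each model has maximal mobility.

\subsection{The family of conormal spaces}
From here to the end of Section \ref{reduction}, $(M,\g,f)$ has maximal mobility and $n\ge4$. Let
\[
\B\subset\mathrm{Gr}(n,W_\C)
\]
be the Zariski closure of $\{V_x:x\in M\}$, where $W_\C=W\otimes_\K\C$. As $M$ is connected and $x\mapsto V_x$ is analytic, $\B$ is irreducible, and the image of any nonempty open subset of $M$ is Zariski dense in $\B$. In particular $\B$ is invariant under the one-parameter groups $\exp(t\ad^*\xi)$. Since $d_2=2n-1$, any two members of $\B$ intersect nontrivially, and two general ones meet in a line.

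Call $(V_0,\dots,V_n)\in\B^{n+1}$ a \emph{frame} if the intersections $V_i\cap V_j$, $i<j$, are lines whose direct sum is $W_\C$.

\begin{lemma}\label{frames}
Frames form a nonempty Zariski open subset of $\B^{n+1}$.
\end{lemma}

\begin{proof}
Among the tuples whose pairwise intersections are lines, being a frame is an open condition. So is the condition that $V_0$ be spanned by the $n$ lines $V_0\cap V_i$. The latter condition holds for some tuples, by \eqref{mu} and nondegeneracy. By irreducibility, in a general tuple \emph{every} $V_i$ is spanned by its $n$ lines. Also $\sum V_i=W_\C$ by Lemma \ref{bound}. Thus the $n(n+1)/2$ lines span $W_\C$, and their sum is direct.
\end{proof}

The next lemma plays the variables against the parameters.

\begin{lemma}\label{large}
One has $\dim\B\ge n-1$.
\end{lemma}

\begin{proof}
The kernel of the differential of $x\mapsto V_x$ is $\mathfrak n(\g_x)/\g_x$, where $\mathfrak n$ denotes the normalizer. Its dimension $e$ is independent of $x$. Since $\g$ is transitive, $e$ is also the dimension of the space of germs at $x$ of vector fields commuting with $\g$. We must show that $e\le1$.

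Suppose $e\ge2$. Choose $(x,y)\in\Omega$ where $df\ne0$ and the orbit has codimension one. Near this point every invariant is a function of $f$. Take independent fields $Z_1,Z_2$ near $x$ and a nonzero field $Z'$ near $y$, all commuting with $\g$. Let $Z_i$ act on the first argument and $Z'$ on the second. Then $Z_if$ and $Z'f$ are invariants, so
\[
Z_if=a_i(f),\qquad Z'f=b(f).
\]
Nondegeneracy gives $b\not\equiv0$. From $Z'Z_if=Z_iZ'f$ we get $a_i'b=a_ib'$, so each $a_i$ is a constant multiple of $b$. A nontrivial constant combination of $Z_1,Z_2$ therefore kills $f$. This contradicts nondegeneracy.
\end{proof}

\section{The general case; three branches}\label{branches}

We use the following result, which is recalled in modern form in \cite{OG}.

\begin{theorem}[Morin \cite{Mo1}]\label{morin}
An irreducible algebraic family of pairwise incident planes in $\PP^5(\C)$ is contained in one of six families. Three are elementary: the planes through a fixed point, the planes in a fixed hyperplane, and the planes meeting a fixed plane in at least a line. The other three are, as families of three-dimensional vector subspaces:
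\begin{itemize}
\item[$(\Lambda)$] one ruling of a smooth quadric, $v\wedge\C^4\subset\Lambda^2\C^4$;
\item[$(S)$] the tangent planes of a Veronese surface, $v\cdot\C^3\subset S^2\C^3$;
\item[$(C)$] the planes of its conics, $S^2(v^\perp)\subset S^2\C^3$, with $v\in(\C^3)^*$.
\end{itemize}
\end{theorem}

Each of the last three families has an analogue for every $n$. In rigidity theory these underlie, respectively, bar-and-joint rigidity, Kalai's hyperconnectivity \cite{Ka} and Whiteley's cofactor rigidity \cite{Wh}. The numbers $a_{ij}$ below are the equilibrium stresses of that theory. Morin later studied incident subspaces of higher dimension \cite{Mo2}. We could not consult that paper, so we prove the next statement in full and claim no priority for it.

\begin{proposition}\label{dich}
There is a $\K$-vector space $E$ such that one of the following holds:
\begin{itemize}
\item[$(\Lambda)$] $\dim E=n+1$, $W\cong\Lambda^2E$, and the members of $\B$ have the form $v\wedge E_\C$;
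\item[$(S)$] $\dim E=n$, $W\cong S^2E$, and the members of $\B$ have the form $v\cdot E_\C$.
\end{itemize}
The points $[v]$ that occur form a subvariety $X\subset\PP(E_\C)$ of dimension at least $n-1$, which lies in no hyperplane.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates on $\B$.}
Fix a general frame $(V_0,\dots,V_n)$ consisting of spaces $V_x$. Choose generators $e_{ij}=-e_{ji}$ of $V_i\cap V_j$, defined over $\K$.

For general $V\in\B$, replacing any $V_i$ by $V$ gives a frame again. Hence any $n$ of the $n+1$ lines $V\cap V_i$ are independent. These lines therefore have generators $w_i$ with $\sum w_i=0$, unique up to a common factor. Write
\begin{equation}\label{aij}
w_i=\sum_{j\ne i}a_{ij}\,e_{ij}.
\end{equation}
The relation $\sum w_i=0$ says that $a_{ij}=a_{ji}$. Moreover $a_{ij}\ne0$, because replacing $V_j$ by $V$ gives a frame. The point $[a_{ij}]$ depends rationally on $V$, and it determines $V=\operatorname{span}(w_i)$. We rescale the $e_{ij}$ so that $a_{ij}\equiv1$ for one general member $V^\circ$ of the form $V_x$.

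\smallskip
\emph{Step 2: projections.}
For $I\subset\{0,\dots,n\}$, let $W_I=\operatorname{span}(e_{ij}:i,j\in I)$. Let $\pi_I$ be the projection onto $W_I$ along $\sum_{k\notin I}V_k$. For general $V$, the space $\pi_I(V)$ is spanned by the vectors $\sum_{j\in I}a_{ij}e_{ij}$, $i\in I$. The only relation among them is that their sum vanishes. So $\dim\pi_I(V)=|I|-1$. The space $\pi_I(V)$ and the point $[a_I]=[a_{ij}]_{i,j\in I}$ determine each other.

Let $\B_I$ be the closure of the family of these spaces. It is irreducible. It contains $\pi_I(V_i)$ for $i\in I$, since these also have dimension $|I|-1$.

Take $|I|=4$. For general $V,V'$, the spaces $V$, $V'$ and $V_k$ ($k\notin I$) belong to a common frame. So $\pi_I(V\cap V')\neq0$, and $\B_I$ is a family of pairwise incident planes in $\PP(W_I)=\PP^5$.

This family is not elementary. The four planes $\pi_I(V_i)$ have no common point, and they span $\PP^5$. A plane meeting each of them in at least a line would contain all six points $[e_{ij}]$, because two lines in a plane intersect. That is impossible. By Theorem \ref{morin}, $\B_I$ is of type $(\Lambda)$, $(S)$ or $(C)$.

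For $I=\{0,1,2,3\}$, each type is a constructible condition on the frame. So one type holds on a dense open subset of $\B^{n+1}$. Intersecting this subset with its images under permutations, we may assume that our frame was chosen with \emph{the same type for all $I$ with $|I|=4$}.

In the rest of the proof, $b_i$ denotes the parameter of the plane $\pi_I(V_i)$ in Morin's family, and $v$ denotes that of $\pi_I(V)$.

\smallskip
\emph{Step 3: the branch $(C)$ is contradictory.}
Let $I=T\cup\{l\}$ with $|T|=3$. Contraction with $b_l$ maps $S^2\C^3$ onto $\C^3$ with kernel $S^2(b_l^\perp)$, so it can be identified with the projection $W_I\to W_T$. It maps $S^2(v^\perp)$ onto $v^\perp$. Thus $\pi_T(V)$ determines $[v]$. In other words, $a_T$ determines $a_I$.

Consequently $(a_{01},a_{02},a_{12})$ determines all $a_{0k}$ and $a_{1k}$, through $I=\{0,1,2,k\}$. It then determines all $a_{kl}$, through $I=\{0,1,k,l\}$. So $\dim\B\le2$, whereas Lemma \ref{large} gives $\dim\B\ge3$.

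\smallskip
\emph{Step 4: the branch $(\Lambda)$.}
Fix $I$. The line of $e_{ij}$ is that of $b_i\wedge b_j$, so the $b_i$ form a basis of $\C^4$. For $v=\sum t_ib_i$, the vectors
\[
t_ib_i\wedge v=\sum_j t_it_j\,b_i\wedge b_j
\]
have sum zero. Hence $a_{ij}$ equals $t_it_j$, up to a common factor and to constants independent of $V$. Our normalization at $V^\circ$ now gives
\[
a_{ij}a_{kl}=a_{ik}a_{jl}\qquad\text{for all distinct }i,j,k,l.
\]
It follows that $c=a_{ij}/(a_{0i}a_{0j})$ is independent of the distinct indices $i,j\ge1$. Put $v_0=1/c$ and $v_i=a_{0i}$. Then $a_{ij}=c\,v_iv_j$ for all $i\ne j$.

Let $E=\K^{n+1}$, with basis $\varepsilon_0,\dots,\varepsilon_n$, and identify $e_{ij}$ with $\varepsilon_i\wedge\varepsilon_j$. By \eqref{aij}, $w_i=c\,v_i\,\varepsilon_i\wedge\sum_jv_j\varepsilon_j$. Thus $V=(\sum v_j\varepsilon_j)\wedge E_\C$.

\smallskip
\emph{Step 5: the branch $(S)$.}
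Fix $I$. The line of $e_{ij}$ is that of $b_ib_j$, so any three of the $b_i$ are independent. Scale them so that $\sum b_i=0$. For $v=\sum t_ib_i$, the vectors
\[
b_iv=\sum_j(t_j-t_i)\,b_ib_j
\]
have sum zero. Let $s_i$ be the value of $t_i$ at $V^\circ$. The $s_i$ are distinct, and $a_{ij}=(t_j-t_i)/(s_j-s_i)$ up to a common factor. So for every triple $T=\{i,j,k\}\subset I$,
\begin{equation}\label{tri}
(s_j-s_i)a_{ij}+(s_k-s_j)a_{jk}+(s_i-s_k)a_{ki}=0\qquad\text{on }\B.
\end{equation}

The family $\B_T$ contains three distinct members, so $[a_T]\in\PP^2$ is not constant. The linear relation \eqref{tri} is therefore unique up to a factor. It is defined over $\K$, since the $V_x$ are dense in $\B$. Hence $(s_i,s_j,s_k)$ is independent of $I\supset T$, up to an affine substitution.

Normalize $s_0=0$ and $s_1=1$, and define $s_k\in\K$ by the triple $\{0,1,k\}$. Using $I=\{0,1,k,l\}$, we see that $s_0,\dots,s_n$ are distinct and that \eqref{tri} holds for every triple containing $0$. With $v_0=0$ and $v_k=s_ka_{0k}$, this reads
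\[
(s_j-s_i)\,a_{ij}=v_j-v_i\qquad\text{for all }i\ne j.
\]
Let $E$ be spanned by $\varepsilon_0,\dots,\varepsilon_n$ with the single relation $\sum\varepsilon_i=0$. The products $\varepsilon_i\varepsilon_j$, $i<j$, form a basis of $S^2E$. Identify $e_{ij}$ with $(s_j-s_i)\varepsilon_i\varepsilon_j$. Then $w_i=\varepsilon_i\sum_jv_j\varepsilon_j$, and $V=(\sum v_j\varepsilon_j)\cdot E_\C$.

\smallskip
In both surviving branches the description passes from general members to all members by closure. We have $\dim X=\dim\B\ge n-1$. Finally, $V_i$ corresponds to $[\varepsilon_i]$, so $X$ lies in no hyperplane.
\end{proof}

\section{Reduction: homogeneous models}\label{reduction}

\subsection{The structure group}
Put $F=E^*$, so that $\g=\Lambda^2F$ or $\g=S^2F$ as a vector space. The algebra $\gl(F)$ acts faithfully on $\g$, and we write this action with a dot.

\begin{lemma}\label{rho}
There is a representation $\rho:\g\to\gl(F)$ such that $[a,b]=\rho(a)\cdot b$.
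\end{lemma}

\begin{proof}
The groups $\exp(t\ad^*\xi)$ preserve the union $\Sigma\subset W_\C$ of the members of $\B$.

In the branch $(\Lambda)$, the variety $X$ has codimension at most one, so it meets every projective line. Hence $\Sigma$ is the cone of all decomposable bivectors. In the branch $(S)$, we have $X=\PP(E_\C)$. Hence $\Sigma$ is the cone of tensors of rank at most two, and its singular locus is the cone of squares.

The automorphisms of $\mathrm{Gr}(2,E_\C)$ for $\dim E\ge5$, and those of the Veronese variety, all come from $\mathrm{GL}(E_\C)$; see \cite{Ch} for the former. Scalars on $W_\C$ come from scalars on $E_\C$. So each $\ad^*\xi$ is induced by a unique element of $\gl(E_\C)$. By uniqueness this element is defined over $\K$, and it depends on $\xi$ as a representation. Let $\rho$ be the dual representation.
\end{proof}

The structure constants are thus contained in $\rho$, and they satisfy
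\begin{equation}\label{skew}
\rho(a)\cdot b+\rho(b)\cdot a=0 .
\end{equation}

\subsection{The branch $(\Lambda)$}

\begin{proposition}\label{lam}
There is a symmetric bilinear form $J$ on $F$ such that
\[
\rho(\alpha\wedge\beta)\gamma=J(\beta,\gamma)\,\alpha-J(\alpha,\gamma)\,\beta .
\]
\end{proposition}

\begin{proof}
Put $R(\alpha,\beta,\gamma)=\rho(\alpha\wedge\beta)\gamma$. Equation \eqref{skew} becomes
\begin{equation}\label{four}
R(\alpha,\beta,\gamma)\wedge\delta+\gamma\wedge R(\alpha,\beta,\delta)+R(\gamma,\delta,\alpha)\wedge\beta+\alpha\wedge R(\gamma,\delta,\beta)=0 .
\end{equation}
Let $u$ be a nonzero linear form on $F$. Its kernel has dimension $n\ge4$. Take independent $\alpha,\beta,\gamma,\delta\in\ker u$ and contract \eqref{four} with $u$. The coefficient of $\delta$ gives $u(R(\alpha,\beta,\gamma))=0$. By density,
\begin{equation}\label{ker}
u(R(\alpha,\beta,\gamma))=0\qquad\text{for all }\alpha,\beta,\gamma\in\ker u .
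\end{equation}
For independent $\alpha,\beta,\gamma$ we can therefore write
\[
R(\alpha,\beta,\gamma)=\lambda_1\alpha+\lambda_2\beta+\lambda_3\gamma .
\]

Here $\lambda_1=u(R(\alpha,\beta,\gamma))$ for any $u$ with $u(\alpha)=1$ and $u(\beta)=u(\gamma)=0$. By \eqref{ker}, this number is unchanged when $\alpha$ is replaced by any $\alpha'$ with $u(\alpha')=1$. Such a $u$ exists whenever $\alpha,\alpha',\beta,\gamma$ are independent. So $\lambda_1$ depends only on $(\beta,\gamma)$.

The same formula shows that on each hyperplane $\ker u$, the function $\lambda_1$ is the restriction of a bilinear form. These forms agree on the intersections of hyperplanes, and any four vectors lie in a hyperplane. They therefore define a bilinear form $J$ on $F$.

The same argument applies to $\lambda_2$ and $\lambda_3$. Since $R$ is skew in $\alpha,\beta$, we obtain
\[
R(\alpha,\beta,\gamma)=J(\beta,\gamma)\,\alpha-J(\alpha,\gamma)\,\beta+\sigma(\alpha,\beta)\,\gamma
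\]
with $\sigma$ skew. Insert this in \eqref{four}, for four independent vectors. The coefficient of $\gamma\wedge\delta$ is $2\sigma(\alpha,\beta)$, and that of $\alpha\wedge\delta$ is $J(\beta,\gamma)-J(\gamma,\beta)$. So $\sigma=0$ and $J$ is symmetric.
\end{proof}

\subsection{The branch $(S)$}

\begin{proposition}\label{sym}
There is a skew bilinear form $J$ on $F$ such that $\rho(\alpha^2)\beta=J(\alpha,\beta)\,\alpha$.
\end{proposition}

\begin{proof}
For $a=\alpha^2$ and $b=\beta^2$, equation \eqref{skew} is the identity
\[
\beta\,\bigl(\rho(\alpha^2)\beta\bigr)+\alpha\,\bigl(\rho(\beta^2)\alpha\bigr)=0
\]
between products of linear forms. If $\alpha,\beta$ are independent, unique factorization gives a scalar $J(\alpha,\beta)$ with
\[
\rho(\alpha^2)\beta=J(\alpha,\beta)\,\alpha,\qquad \rho(\beta^2)\alpha=-J(\alpha,\beta)\,\beta .
\]
Taking $\beta=\alpha$ gives $\rho(\alpha^2)\alpha=0$, and we put $J=0$ on dependent pairs. The first formula shows that $J$ is linear in $\beta$. The second shows that it is skew, hence bilinear.
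\end{proof}

\subsection{All homogeneous models}

\begin{proof}[Proof of Theorem \ref{MC}]
Represent $\alpha\wedge\beta$ by the matrix $\alpha\beta^t-\beta\alpha^t$, and $\alpha^2$ by $\alpha\alpha^t$. Propositions \ref{lam} and \ref{sym} both say that $\rho(a)=aJ$. In both branches $(aJ)^t=-Ja$, so
\[
[a,b]=aJb+b(aJ)^t=aJb-bJa .
\]
Fix $x\in M$. Then $V_x$ is $v\wedge E$ or $v\cdot E$ for some nonzero $v\in E$, and its annihilator is $\g_x=\{a:av=0\}$.

The dual action of $a$ on $E$ is $u\mapsto Jau$. It leaves the subspace $E'=\K v+\operatorname{im}J$ invariant. By transitivity, the spaces $V_y$ for $y$ near $x$ correspond to points of $\PP(E')$. They are Zariski dense in $\B$, so $X\subset\PP(E'_\C)$. By Proposition \ref{dich}, $E'=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=v^\perp\subset F$. Then $\g_x$ is $\Lambda^2H$ or $S^2H$. The condition $\K v+\operatorname{im}J=E$ means that $H\cap\ker J=0$. So there are two cases.

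\smallskip
\emph{The case $\ker J=0$.}
The map $a\mapsto Ja$ is an isomorphism from $\g$ onto the Lie algebra of the form $J^{-1}$ on $E$. It carries $\g_x$ onto the stabilizer of the vector $v$. In the branch $(\Lambda)$, rescale the form so that $\langle v,v\rangle$ is $1$ or $0$. This gives (ii) or (iii). In the branch $(S)$, $n$ is even and we get (iva).

\smallskip
\emph{The case $\ker J=\K\varphi$.}
Now $F=H\oplus\K\varphi$, and $J$ is nondegenerate on $H$. In the branch $(\Lambda)$,
\[
\g=\Lambda^2H\oplus(\varphi\wedge H).
\]
The first summand is $\g_x\cong\so(H)$. The second is an abelian ideal on which $\g_x$ acts as it does on $H$. This is (i). In the branch $(S)$, $n$ is odd and
\[
\g=S^2H\oplus\varphi H\oplus\K\varphi^2 .
\]
The first summand is $\g_x\cong\spp(H)$, and it acts on $\varphi H$ as it does on $H$. The element $\varphi^2$ is central, and $[\varphi\alpha,\varphi\beta]=\frac12J(\alpha,\beta)\varphi^2$. This is (ivb).

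\smallskip
\emph{Charts.}
We have found an isomorphism $\g\cong\g_0$ taking $\g_x$ to an isotropy algebra of a model. All isotropy algebras of $M$ are conjugate under inner automorphisms, so the same isomorphism works at every point. A transitive Lie algebra of analytic vector fields is determined locally by the algebra and its isotropy subalgebra. This gives the charts. In them, $f$ and $f_0$ are nonconstant invariants of $\g$ on $M\times M$. The generic orbits there are hypersurfaces, so $f=h(f_0)$ near a generic point.

\smallskip
\emph{Inequivalence.}
Consider the symmetric bilinear forms on $T_xM_0$ that are invariant under the isotropy algebra. In (i) and (ii) they are the multiples of one form of rank $n$. In (iii) they are the multiples of the restriction of $\langle\,,\rangle$, which has rank $n-1$. In (iva) and (ivb) they have rank at most $2$, as one sees by restricting to $\spp(n-2)$ and $\spp(n-1)$ respectively. The invariant metric is flat in (i) and has nonzero constant curvature in (ii). So there are four complex classes.

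Over $\R$, cases (i) and (iii) are classified by the signature of the invariant form up to sign. This gives $\lfloor n/2\rfloor+1$ and $\lfloor(n-1)/2\rfloor+1$ classes. Case (ii) is classified by the signature of the metric of curvature $+1$, which gives $n+1$ classes. With the symplectic model, the total is $2n+3$.
\end{proof}

\section{Lie's question and relations among distances}\label{forms}

\begin{corollary}
Let $\g$ be a finite-dimensional transitive Lie algebra of analytic vector fields on a connected manifold of dimension $n\ge4$. Suppose that two generic points have exactly one independent invariant, and that for every $s$ the invariants of $s$ generic points are functions of the invariants of their pairs. Then $\g$ is locally one of the algebras of Theorem \ref{main}.
\end{corollary}

\begin{proof}
At a generic $s$-tuple, the differentials of the invariants fill the kernel $N_s$ of the sum map $\bigoplus V_{x_i}\to W$. We have $\dim N_s\ge sn-\dim\g$. By hypothesis, $N_s$ is spanned by the $s(s-1)/2$ relations coming from the lines $V_{x_i}\cap V_{x_j}$. Taking $s=n+1$ gives $\dim\g\ge n(n+1)/2$.

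Let $m_k$ be the generic dimension of the span of the lines $V_x\cap V_{y_1},\dots,V_x\cap V_{y_k}$. This sequence increases strictly until it becomes constant. If $m_n<n$, then $m_k<n$ for all $k$. Hence $\dim N_s\le s(n-1)$, which is impossible for $s>\dim\g$.

So $m_n=n$. This says that a local invariant $f$ of two points with $df\neq0$ is nondegenerate, in either argument. By Lemma \ref{bound}, $(M,\g,f)$ has maximal mobility.
\end{proof}

The passage from a relation to motions in the next proof is due to Mikhailichenko \cite{Mi2}.

\begin{corollary}
Let $n\ge4$, let $\Omega$ be dense in $M\times M$, and let $f$ be nondegenerate. Suppose that the functions $f(x_i,x_j)$, $1\le i<j\le n+2$, have linearly dependent differentials wherever they are all defined. Then every nonempty open subset of $M$ contains a connected open set on which $f$ defines one of the geometries of Theorem \ref{main}.
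\end{corollary}

\begin{proof}
Write $d_1f$ and $d_2f$ for the two partial differentials. By nondegeneracy we can choose points $x_1,\dots,x_n$, and a small connected open set $U$ inside the given one, with the following properties:
\begin{itemize}
\item for each $j$, the covectors $d_2f(x_i,x_j)$, $i<j$, are defined and independent;
\item for each $x\in U$, the covectors $d_2f(x_i,x)$ are defined and form a basis of $T_x^*M$;
\item for each $i$, the covectors $d_1f(x_i,x)$, $x\in U$, span $T^*_{x_i}M$.
\end{itemize}
The tuples $(\xi_1,\dots,\xi_n)\in\bigoplus T_{x_i}M$ killed by all $df(x_i,x_j)$, $i<j$, form a space of dimension $n(n+1)/2$. Each such tuple defines an analytic vector field $\xi$ on $U$ by the equations
\[
d_1f(x_i,x)\,\xi_i+d_2f(x_i,x)\,\xi(x)=0,\qquad i=1,\dots,n .
\]
By the third property, $\xi$ vanishes identically only if all $\xi_i$ vanish.

Let $(x,y)\in\Omega\cap(U\times U)$, and consider the tuple $(x_1,\dots,x_n,x,y)$. The differentials other than $df(x,y)$ are independent, by the first two properties. So $df(x,y)$ is a combination of them, and it kills $(\xi(x),\xi(y))$. Thus $\xi$ is a motion on $U$.

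By Lemma \ref{bound}, the Lie algebra of all motions on $U$ has dimension exactly $n(n+1)/2$. It is transitive after shrinking $U$, and Theorem \ref{main} applies.
\end{proof}

\section{Link with degenerate para-CR structures}\label{link}

Theorem \ref{main} fails for $n=2$ and $n=3$. The examples below are classical \cite{LE,Mi1,Lev}.

For $n=2$, take one of the functions
\[
\Phi=\sqrt{x_1^2+x_2^2}\;e^{b\arctan(x_2/x_1)},\qquad
\Phi=x_1e^{x_2/x_1},\qquad
\Phi=x_1^{1-b}x_2^{\,b}\quad(b\ne0,1).
\]
Each is preserved by a one-parameter linear group. Together with the translations, this gives three motions of $f(x,y)=\Phi(x-y)$. The graphs of these functions are affinely homogeneous parabolic surfaces. Their tubes $z-z'=\Phi(x-y)$ are the $2$-nondegenerate para-CR manifolds of Levi rank one that make up the continuous family in \cite{MN}. The first, for $b\ne0$, is Helmholtz's spiral plane. Its linear isotropy has nonzero trace, unlike that of any model (i)--(iv).

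For $n=3$, take
\[
f=z+z'+b_1\log(x_1-y_1)+b_2\log(x_2-y_2),\qquad b_1b_2\ne0 .
\]
Its six motions are $P(x_i)\partial_{x_i}-\frac{b_i}{2}P'(x_i)\partial_z$, with $i=1,2$ and $\deg P\le2$. The isotropy algebra of the origin is solvable and contains $b_2x_1\partial_{x_1}-b_1x_2\partial_{x_2}$. Among the models with $n=3$, only the cone has solvable isotropy, and its linear isotropy is traceless. So for $b_1\ne b_2$ this geometry is none of them.

The hypothesis $n\ge4$ entered our proof at two essential places. It made $\B$ too large for the branch $(C)$. It also provided four independent vectors in a hyperplane of $F$, which gave \eqref{ker} and left only the constant matrix $J$ in the structure equations. The continuous families of \cite{MN} and of Lie's list are therefore confined to dimensions two and three.

\end{document}
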